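\documentclass[11pt,oneside,a4paper]{article}
\usepackage[top=1in,bottom=1in,left=0.85in,right=0.85in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A Short Proof of Large-System Insensitivity\\ for Zero-Waiting Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Liu, Gong and Ying: with Coxian service times, every load balancing policy in the class LB-zero has a vanishing waiting probability in the sub-Halfin-Whitt regime. The original argument combines iterative state-space peeling with Stein's method. We replace both by an inequality, valid under every routing policy, between the generating functions of the number of jobs in the system and the number of waiting jobs. For a distribution with $M$ phases, the proof uses only convexity and the stationary equations of $M+1$ explicit test functions. It recovers the theorem with its original constants and range of system sizes. It also reduces the leading error term from $O(N^{\alpha-0.5}/\log N)$ to $\exp(-\Omega(N^{1-2\alpha}))$, where $N$ is the number of servers and $1-N^{-\alpha}$ is the load.
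\end{abstract}

\section{Introduction}
A dispatcher in a large server farm aims to place almost every job on an idle server, even when the load is close to one. For exponential service times, Liu and Ying \cite{LiuYin20} showed that many policies achieve this, among them join-the-shortest-queue (JSQ), join-the-idle-queue (JIQ), idle-one-first (I1F), and power-of-$d$-choices (Po$d$) with large $d$. Other service time distributions are harder to analyze. The departure rate then depends on how far each job has progressed, and the system need not be monotone.

Liu, Gong and Ying \cite{LGY} overcame this difficulty for Coxian distributions with any finite number $M$ of phases. Their proof first locates the fraction of servers in each phase. This takes $\Theta(\log N)$ rounds of ``peeling'', each of which applies a conditional tail bound to $2M-1$ Lyapunov functions. A further state-space collapse and Stein's method then control the total queue length. The waiting probability, however, is small as soon as the \emph{total} number of busy servers stays away from $N$. This suggests the following question:

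\medskip
\centerline{\em Can zero waiting be proved without first locating the state of the system?}

\subsection{Main Contributions}
We show that it can. Let $B$ and $Q$ be the steady-state numbers of busy servers and waiting jobs, and let $\lambda N$ be the arrival rate. Our main step (Lemma~\ref{lem:key}) is that, under any policy,
\[
\E\big[z^{Q+B}\big]\le z^{\lambda N(1+\tau(z-1))}\,\E\big[z^{Q}\big]\qquad\text{for all }z>1,
\]
where $\tau$ is the sum of the mean phase durations. So if $z$ is close to one, idle servers remain plentiful even after the stationary distribution is reweighted by $z^Q$. A zero-waiting policy then rarely adds to $Q$ under the reweighted distribution, and the balance equation for $z^Q$ bounds $\E[z^Q]$. Substituting this bound back into the inequality finishes the proof.

The whole argument is in Sections~\ref{sec:dyn}--\ref{sec:proof1}, and it needs no external tail bound. It yields Theorem~\ref{thm:exp}, a stronger form of the main theorem of \cite{LGY}. Section~\ref{sec:proof2} compares constants to deduce that theorem as originally stated.

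\subsection{Related Work}
The closest works are \cite{LGY} and its predecessor \cite{LGY2}, which treats two phases. We know of no other proof for general $M$. Peeling and Stein's method have since been applied to heterogeneous exponential servers \cite{LiuYin25}, and stationary limits at heavier loads have been found for exponential service times \cite{You26}. At a fixed load, zero waiting under JIQ was proved by Stolyar \cite{Sto15} for decreasing hazard rates, and by Foss and Stolyar \cite{FosSto17} for general service times when the load is below $1/2$.

Several of our ingredients have precedents. Exponential test functions in the stationary equation are the basis of the transform method \cite{HurMag20}, which gives non-asymptotic tail bounds in \cite{JhuHurMag23}. Tuning such a function so that unwanted jump terms cancel is a device used in \cite{BraDaiMiy17}. Convexity is applied to generating-function equations of the Erlang-A queue in \cite{DawPen17}. The form of Lemma~\ref{lem:key} was suggested by Reed's equation for the $G/GI/N$ queue \cite{Ree09}, which expresses the number in the system through past queue lengths. The elementary bound \eqref{eq:drain} on the rate at which buffers drain is also used in \cite{LGY}. To our knowledge, Lemma~\ref{lem:key} and its use in Section~\ref{sec:proof1} are new.

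\section{Model and State Representation}
The model is that of \cite{LGY}. There are $N$ identical FIFO servers, each holding at most $b$ jobs, including the one in service. Jobs arrive as a Poisson process of rate $\lambda N$, where
\[
\lambda=1-\epsilon,\qquad \epsilon=N^{-\alpha},\qquad 0<\alpha<0.5.
\]
Each job is routed on arrival, and is dropped if the chosen server is full.

Service starts in phase $1$, and phase $m\in\{1,\dots,M\}$ lasts an exponential time of rate $\mu_m$. The job then moves to phase $m+1$ with probability $p_m<1$ and leaves otherwise. Here $p_M=0$.\footnote{The text of \cite{LGY} has $p_M=1$, but its generator and its constant $w_l$ require $p_M=0$, meaning that a job leaves after the last phase.} After deleting unreachable phases, we may assume $p_m>0$ for $m<M$. Define
\[
P_m=\prod_{i=1}^{m-1}p_i,\qquad v_m=\frac{P_m}{\mu_m},\qquad w_m=(1-p_m)\mu_m,\qquad w_l=\min_m w_m,\qquad \tau=\sum_{m=1}^M\frac1{\mu_m}.
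\]
The mean service time is $\sum_m v_m=1$. Since $P_m\le1$ and $\mu_m\ge w_l$, we have $1\le\tau\le M/w_l$.

The state is $s=(s_{i,m})$, where $Ns_{i,m}$ counts the servers that hold $i$ or more jobs and are working on phase $m$. Let $s_i=\sum_m s_{i,m}$, with $s_{i,m}=0$ for $i>b$. Routing depends on the current state, and the resulting finite Markov chain is assumed irreducible. We write $S$ for a state drawn from its stationary distribution. The proof tracks the counts
\[
X_m=Ns_{1,m},\qquad B=\sum_{m=1}^M X_m=Ns_1,\qquad Q=N\sum_{i=2}^b s_i
\]
of jobs in phase $m$, busy servers, and waiting jobs. Inside $\E$ and $\Prob$, functions of the state are evaluated at $S$.

\section{Main Results}
Let $A_1(s)$ be the probability that the policy picks a busy server in state $s$. The class \textbf{LB-zero} consists of the policies for which
\[
A_1(s)\le\frac1{\sqrt N}\qquad\text{whenever}\qquad s_1\le 1-\frac1{N^\alpha\log N}.
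\]
Let $\mathcal W$ be the event that an arrival in steady state is sent to a busy server. Since arrivals are Poisson, $\Prob(\mathcal W)=\E[A_1]$. Define
\[
\mathcal H=\{s: s_1>1-\epsilon/2\},\qquad \delta=\max_{s\notin\mathcal H}A_1(s).
\]
If $\log N\ge2$, every LB-zero policy has $\delta\le1/\sqrt N$.

\begin{theorem}[Exponential Bound]\label{thm:exp}
Suppose that $\delta\le1/\sqrt N$ and that
\begin{equation}\label{eq:cond}
N^{0.5-\alpha}\ge\frac{20b}{w_l}\qquad\text{and}\qquad N^{1-2\alpha}\ge10\tau\log N.
\end{equation}
Then
\[
\Prob(\mathcal W)\le\delta+\Prob(S\in\mathcal H)\le\delta+\exp\Big(-\frac{N^{1-2\alpha}}{40\tau}\Big).
\]
\end{theorem}

\begin{remark}
JSQ, JIQ and I1F have $\delta=0$, so their waiting probability is $\exp(-\Omega(N^{1-2\alpha}))$. This order is optimal in general. For $b=1$ these policies give the Erlang loss system, whose blocking probability is $\Prob(Z=N)/\Prob(Z\le N)$ with $Z$ Poisson of mean $\lambda N$ \cite{Sev57}. By Stirling's formula, this is $\exp(-(\frac12+o(1))N^{1-2\alpha})$.
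\end{remark}

To state the main theorem of \cite{LGY} exactly, we list its constants. They play no part in the proof of Theorem~\ref{thm:exp}. Let $w_u=\max_m w_m$, $\mu_{\max}=\max_m\mu_m$ and $\bar v=\min_m v_m$. For $2\le m\le M$, let
\begin{align*}
a_m&=\frac{\mu_m}{p_1\mu_1+\mu_m},\qquad
b_m=(1-a_m)\Big(1+\sum_{r=m+1}^M\frac{v_r}{v_1}\Big)-\frac{a_mv_m}{v_1},\\
c_m&=5(1-a_m)\sum_{r=m+1}^M(r-1)v_r+5a_m\sum_{r=2}^{m-1}\frac{\mu_rv_r}{\mu_m}+5(m-2)a_mv_m+5-a_m.
\end{align*}
Further, let
\begin{gather*}
\xi=\sum_{m=2}^M b_m\prod_{j=m+1}^M a_j,\qquad
C_M=\sum_{m=2}^M c_m\prod_{j=m+1}^M a_j,\qquad
C=\sqrt{\frac{2\bar v^2\log(1/\xi)}{3M+(3M+4)\log(1/\xi)}},\\
\theta_m=\frac{6\mu_1v_m+5(m-1)v_m}{C}\quad(1\le m\le M),\qquad \Theta=\sum_m\theta_mw_m,\\
\zeta=\frac{4w_ub}{w_l}\Big[\Big(\frac1{w_l}-\frac1{w_u}\Big)\Theta+\frac1{w_l}+6\Big],\qquad
k=\frac{\Theta}{w_u}+\Big(1+\frac{w_l}{4w_ub}\Big)\zeta-\sum_m\theta_m.
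\end{gather*}
The next statement presupposes $0<\xi<1$, and hence $M\ge2$. Theorem~\ref{thm:exp} has no such restriction.

\begin{theorem}[Theorem 2 of \cite{LGY}]\label{thm:main}
Suppose that
\begin{equation}\label{eq:LGYcond}
\min\Big\{\frac1{2k},\sum_{m}\theta_m,\frac{C(1-\xi)}{2\mu_1C_M}\Big\}N^{0.5-\alpha}\ge\log N\ge
\max\Big\{\log\frac1\xi,\frac{2\mu_1}{1-\xi},\frac{4b}{w_l\zeta},\frac C{\mu_1},2\Big\}.
\end{equation}
Then every LB-zero policy satisfies
\[
\Prob(\mathcal W)\le\frac1{\sqrt N}+\frac{10\mu_{\max}+4}{N^{0.5-\alpha}\log N}.
\]
\end{theorem}

\begin{remark}
Our proof shows that under \eqref{eq:LGYcond} the second term can be replaced by $N^{-19}$.
\end{remark}

\section{System Dynamics}\label{sec:dyn}
The counts change through three kinds of events.
\begin{itemize}
\item \emph{Arrival}, at rate $\lambda N$. With probability $1-A_1$, the count $X_1$ increases by one. Otherwise $Q$ increases by one or the job is dropped.
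\item \emph{Departure from phase $m$}, at rate $(1-p_m)\mu_mX_m$. The count $X_m$ decreases by one. If the server has a waiting job, that job is \emph{promoted} at the same instant: $Q$ decreases by one and $X_1$ increases by one.
\item \emph{Move from phase $m$ to phase $m+1$}, at rate $p_m\mu_mX_m$. The count $X_m$ decreases by one and $X_{m+1}$ increases by one.
\end{itemize}
The waiting jobs are held by $Ns_2$ servers, so the total rate $D$ of promotions satisfies
\begin{equation}\label{eq:drain}
D=N\sum_m w_ms_{2,m}\ge w_lNs_2\ge\frac{w_l}{b}\,Q.
\end{equation}
Let $G$ be the generator of the chain. The state space is finite, so $\E[Gf]=0$ for every function $f$.

We also use a form of Jensen's inequality. For functions $F>0$ and $Y$ of the state, and constants $y\in\mathbb R$ and $z\ge1$,
\begin{equation}\label{eq:jensen}
\E[FY]\le y\,\E[F]\qquad\Longrightarrow\qquad \E[F]\le\E\big[Fz^{\,y-Y}\big].
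\end{equation}
To see this, multiply $z^{y-Y}\ge1+(y-Y)\log z$ by $F$ and take expectations.

\section{A Generating-Function Comparison}\label{sec:key}
For motivation, suppose that every service took exactly one time unit. A job present at time $t+1$ would then either have been waiting at time $t$ or have arrived since. In steady state this would give $\E[z^{Q+B}]\le e^{\lambda N(z-1)}\E[z^Q]$, whatever the policy. The following lemma is the Coxian counterpart. Its proof passes from $z^Q$ to $z^{Q+B}$ by adding one phase at a time.

\begin{lemma}\label{lem:key}
Let $u>0$ and $z=1+u$. Under any routing policy,
\[
\E\big[z^{Q+B-\lambda N(1+\tau u)}\big]\le\E\big[z^Q\big].
\]
\end{lemma}

\begin{proof}
Set $z_m=1+u/P_m$ and $x_m=\lambda Nv_mz_m$. Then $z=z_1\le\dots\le z_M$, and
\begin{equation}\label{eq:weights}
p_mz_{m+1}+1-p_m=z_m\quad(m<M),\qquad\qquad \sum_{m=1}^Mx_m=\lambda N(1+\tau u).
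\end{equation}
Our test functions are
\[
F_m=z^Q\prod_{r=1}^m z_r^{X_r-x_r},\qquad 0\le m\le M.
\]

Fix $m\ge1$. A promotion leaves $F_m$ unchanged, because $z_1=z$. An arrival multiplies $F_m$ by $z$, or by $1$ if the job is dropped. The end of a phase $r<m$ multiplies it by $z_{r+1}/z_r$ with probability $p_r$, and by $1/z_r$ otherwise. The end of phase $m$ multiplies it by $1/z_m$, and the end of a later phase has no effect. Hence
\[
\frac{GF_m}{F_m}\le\lambda Nu+\sum_{r<m}\mu_rX_r\Big(\frac{p_rz_{r+1}+1-p_r}{z_r}-1\Big)-\mu_mX_m\frac{z_m-1}{z_m}
=\frac{u}{v_mz_m}\,(x_m-X_m),
\]
where the sum vanishes by \eqref{eq:weights}, and we used $\mu_m(z_m-1)=u/v_m$. Now $\E[GF_m]=0$ gives $\E[F_mX_m]\le x_m\E[F_m]$. By \eqref{eq:jensen},
\[
\E[F_m]\le\E\big[F_mz_m^{x_m-X_m}\big]=\E[F_{m-1}].
\]
Thus $\E[F_m]\le\E[F_0]=\E[z^Q]$ for every $m$.

It remains to make the bases equal. Let $\rho_m=\log z/\log z_m$ for $m\le M$, and let $\rho_{M+1}=0$. The numbers $\beta_m=\rho_m-\rho_{m+1}$ are nonnegative and satisfy $\sum_{m\ge r}\beta_m=\rho_r$. In particular, they sum to $\rho_1=1$. Since $z_r^{\rho_r}=z$, the second identity in \eqref{eq:weights} and the weighted AM--GM inequality give
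\[
z^{Q+B-\lambda N(1+\tau u)}=z^Q\prod_{r=1}^Mz_r^{\rho_r(X_r-x_r)}=\prod_{m=1}^MF_m^{\beta_m}\le\sum_{m=1}^M\beta_mF_m.
\]
Taking expectations proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:proof1}
Choose $u=\epsilon/(4\tau)\le1/4$ and $z=1+u$. Then $\log z\ge u/z\ge\epsilon/(5\tau)$, so the second condition in \eqref{eq:cond} gives
\begin{equation}\label{eq:eta}
\eta:=z^{-\epsilon N/4}\le\exp\Big(-\frac{N^{1-2\alpha}}{20\tau}\Big)\le\frac1{\sqrt N}.
\end{equation}
We have $\lambda(1+\tau u)\le1-3\epsilon/4$, and therefore $B-\lambda N(1+\tau u)\ge\epsilon N/4$ on $\mathcal H$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:tilted}
\Prob(S\in\mathcal H)\le\E\big[z^Q\,\mathbb I_{\mathcal H}\big]\le\eta\,\E\big[z^Q\big].
\end{equation}

Next we bound $\E[z^Q]$. The count $Q$ increases at rate at most $\lambda NA_1$ and decreases at rate $D$, so $Gz^Q\le uz^Q(NA_1-D/z)$. Using $\E[Gz^Q]=0$, then $A_1\le\delta+\mathbb I_{\mathcal H}$ and \eqref{eq:tilted}, we obtain
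\begin{equation}\label{eq:balance}
\E\big[Dz^Q\big]\le zN\,\E\big[A_1z^Q\big]\le zN(\delta+\eta)\,\E\big[z^Q\big].
\end{equation}
Here $z\le5/4$ and $\delta+\eta\le2/\sqrt N$. By \eqref{eq:drain} and the first condition in \eqref{eq:cond},
\[
\E\big[Qz^Q\big]\le\frac{5b\sqrt N}{2w_l}\,\E\big[z^Q\big]\le\frac{\epsilon N}{8}\,\E\big[z^Q\big].
\]
Applying \eqref{eq:jensen} with $F=z^Q$ and $Y=Q$ gives $\E[z^Q]\le z^{\epsilon N/8}=\eta^{-1/2}$. Then \eqref{eq:tilted} and \eqref{eq:eta} yield
\[
\Prob(S\in\mathcal H)\le\eta^{1/2}\le\exp\Big(-\frac{N^{1-2\alpha}}{40\tau}\Big).
\]
Finally, $\Prob(\mathcal W)=\E[A_1]\le\delta+\Prob(S\in\mathcal H)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}
We check that \eqref{eq:LGYcond} implies \eqref{eq:cond}. First, $w_u\ge\sum_mv_mw_m=\sum_mP_m(1-p_m)=1$. Substituting the definition of $\zeta$ into the term $\frac{w_l}{4w_ub}\zeta$ of $k$ gives
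\[
k=\zeta+\sum_m\theta_m\Big(\frac{w_m}{w_l}-1\Big)+\frac1{w_l}+6\ge\zeta\ge\frac{24b}{w_l}.
\]
Second, the definitions give $C\le\bar v\le1/M$, $\mu_1=1/v_1\ge1$ and $C_M\ge c_M\ge4$. The first and third entries of the minimum in \eqref{eq:LGYcond} therefore imply
\[
N^{0.5-\alpha}\ge\frac{48b}{w_l}\log N\qquad\text{and}\qquad N^{0.5-\alpha}\ge8M\log N.
\]
Multiplying these, and using $\tau\le M/w_l$ and $\log N\ge2$, gives $N^{1-2\alpha}\ge768\,\tau\log N$. So \eqref{eq:cond} holds. Also $\delta\le1/\sqrt N$, because $\log N\ge2$. Theorem~\ref{thm:exp} now gives $\Prob(S\in\mathcal H)\le N^{-19}$ and
\[
\Prob(\mathcal W)\le\frac1{\sqrt N}+\frac1{N^{19}}\le\frac1{\sqrt N}+\frac{10\mu_{\max}+4}{N^{0.5-\alpha}\log N},
\]
as claimed. \qed

\section{Conclusions and Discussions}
Zero waiting under Coxian service times follows from two facts. Reweighting by $z^Q$ cannot push the number of busy servers far above $\lambda N$, and buffers drain at a rate proportional to $Q$. The first fact holds for every policy and every buffer size. The routing condition, the size of $b$ and the assumption $w_l>0$ matter only in the balance equation for $z^Q$.

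Appendix~\ref{app} gives two by-products, neither of which is used above. One is the concentration of the phase counts, which \cite{LGY} proves as a preliminary step. The other removes the finite buffer for the four standard policies. Our constants depend on the Coxian representation through $\tau$ and $w_l$, so the argument does not settle the case of arbitrary service time distributions.

\appendix
\section{Two By-Products}\label{app}

\subsection{Concentration of the phase counts}
\begin{corollary}
Let $\Delta=\log N/\sqrt N$. Under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1-M/N^3$,
\[
\lambda v_m-6\Delta\le S_{1,m}\le\lambda v_m+N^{-\alpha}+6(M-1)\Delta\qquad\text{for all }m.
\]
\end{corollary}

Since $\theta_m\ge6$, this implies the conclusion of \cite[Theorem~1]{LGY}, read with the lower bound $\lambda v_m-\theta_m\Delta$ that is derived and used there. (The printed statement reverses the signs of the $\theta$ terms.) That preliminary result is stated under a weaker condition on $N$, which does not involve $b$. We claim it only in the range \eqref{eq:LGYcond}.

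\begin{proof}
Start the system in steady state. Give each arrival its own phase durations and an independent uniform mark $U\in[0,1]$, and route it to a busy server exactly when $U\le A_1$. Let $Z_T$ count the arrivals in $[0,T]$ that have $U>1/\sqrt N$ and would be in phase $m$ at time $T$ if served at once. Then $Z_T$ is Poisson. As $T\to\infty$, its mean tends to $\nu=\lambda N(1-1/\sqrt N)v_m$, which lies between $\lambda Nv_m-\sqrt N$ and $N$.

A job counted by $Z_T$ really is in phase $m$ at time $T$, unless it found the state in $\mathcal H$ on arrival. Its phase durations are independent of that state, so the expected number of exceptions is at most $\lambda Nv_m\Prob(S\in\mathcal H)\le N^{-18}$. Let $T\to\infty$, and use the bound $\Prob(Z\le\nu-x)\le e^{-x^2/(2\nu)}$ for a Poisson variable $Z$ of mean $\nu$, with $x=5\sqrt N\log N$. This gives
\[
\Prob(S_{1,m}<\lambda v_m-6\Delta)\le e^{-12.5\log^2N}+N^{-18}\le N^{-3}.
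\]
A union bound gives all the lower bounds. The upper bounds follow from $\sum_mS_{1,m}\le1$.
\end{proof}

\subsection{Arbitrary buffer sizes}
It is conjectured in \cite{LGY} that the finite buffer is unnecessary. We confirm this for the waiting probability under the four policies named there.

\begin{corollary}
Consider JSQ, JIQ, I1F, or Po$d$ with $d\ge N^\alpha\log^2N$. There is an $N_0$, depending only on $\alpha$, $\tau$ and $w_l$, such that for all $N\ge N_0$ and all $1\le b\le\infty$,
\[
\Prob(\mathcal W)\le\delta+2\exp\Big(-\frac{N^{1-2\alpha}}{20\tau}\Big).
\]
Here $\delta=0$ for the first three policies, and $\delta\le(1-\epsilon/2)^d\le e^{-(\log^2N)/2}$ for Po$d$.
\end{corollary}

\begin{proof}
Let $b<\infty$, and keep $z$ and $\eta$ from Section~\ref{sec:proof1}. Inequalities \eqref{eq:tilted} and \eqref{eq:balance}, and the first inequality in \eqref{eq:eta}, do not use \eqref{eq:cond}. Choose $N_0$ so that $zN(\delta+\eta)\le w_l/2$ for $N\ge N_0$. Since $D\ge w_l\mathbb I_{Q>0}$, inequality \eqref{eq:balance} gives $\E[z^Q]\le1+\frac12\E[z^Q]$. Hence $\E[z^Q]\le2$, and \eqref{eq:tilted} gives $\Prob(S\in\mathcal H)\le2\eta$. This proves the claim for finite $b$.

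For fixed $N$, the bound $\E[z^Q]\le2$ makes the stationary distributions tight as $b\to\infty$. Each balance equation involves finitely many states, whose rates do not depend on $b$ once $b$ is large. Any limit point is therefore stationary for $b=\infty$, and it inherits the bound $\Prob(S\in\mathcal H)\le2\eta$. It is the only stationary distribution, because the empty state can be reached from every state.
\end{proof}

\end{document}
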